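\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\def\mc{\mathcal}
\def\real{\mathbb{R}}
\def\cplane{\mathbb{C}}
\def\p{\partial}
\def\df{\square}
\def\md{\mathsf{d}}
\def\eps{\varepsilon}
\def\vp{\varphi}
\def\dv{\operatorname{div}}
\def\tr{\operatorname{tr}}
\def\v{\vskip 0.1in}
\def\n{\noindent}
\def\pf{\noindent{\bf Proof.} }
\def\done{\hfill$\blacksquare$\vskip 0.1in}

\begin{document}

\title{Optimal curvature estimates near toric divisors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen, Li and Sheng estimated the Ricci tensor of a toric surface near a divisor,
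with a power of the volume form as weight. They assumed that the scalar curvature
stays away from zero and that the potential is uniformly convex along the edge.
We remove both assumptions and prove the estimate for the full curvature tensor in
every dimension. On surfaces we replace the power by the square of a logarithm,
and we show that this is optimal.
\end{abstract}

\tableofcontents

\v
The Abreu equation prescribes the scalar curvature of a toric K\"ahler metric as a
function $K$ on the moment polytope. Its a priori estimates are hardest near the
toric divisors, and the main theorem of Chen, Li and Sheng
\cite[Theorem 7.1]{CLS1} is a local estimate there. Let $B_a$ be a geodesic ball
in a toric surface, centered on a divisor, whose moment image lies in a half-disk
meeting only one edge. Let $W$ be the determinant of the metric in the chart of
that divisor. They prove that on $B_{a/2}$
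\begin{equation}\label{old}
\frac{W^{\frac12}}{\max_{B_a}W^{\frac12}}
\Big(|Ric|+|\nabla Ric|^{\frac23}+|\nabla^2Ric|^{\frac12}
+|\nabla\log|K||^2+|\nabla\log W|^2\Big)a^2\le C .
\end{equation}
There are three assumptions: a $C^3$ bound for $K$, a bound $|K|\ge\delta>0$, and a
positive lower bound for the second derivative of the symplectic potential along
the edge.

This estimate is a main step in the existence theorem of \cite{CLS2}, and it was
carried over to homogeneous toric bundles with two-dimensional fibers in
\cite{CHLLS}. Donaldson \cite{D1} had earlier bounded the curvature under his
$M$-condition. The existence problem has since been treated in all dimensions
through the work of Chen and Cheng \cite{CC}; see \cite{LLS} for prescribed $K$.
Those arguments use the whole compact manifold, or bounds for the metric in fixed
coordinates, and they do not give \eqref{old}. We are not aware of any improvement
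of \eqref{old} itself.

We prove two estimates which assume only a bound $N$ for $K$ and its derivatives.
They concern the full curvature, through
$\mc K_m=\sum_{j\le m}|\nabla^jRm|^{2/(j+2)}$. The first holds in {\em every
dimension} (Theorem \ref{thmA}). At the center $q$ of a ball $B_a$ that meets at
most one divisor,
$$
\mc K_m+|\nabla\log W|^2\le C(N+a^{-2})\Big(\frac{\max_{B_a}W}{W(q)}\Big)^{\frac12}.
$$
The second is the main theorem of the paper (Theorem \ref{thmB}). On {\em surfaces},
with $L=1+\log(\max_{B_a}W/W(q))$,
$$
\mc K_m\le C(N+a^{-2})L^2,\qquad |\nabla\log W|^2\le C(N+a^{-2})L^3 .
$$
Both exponents are optimal, already for $K\equiv0$ (Theorem \ref{thmC}). The
restriction to one divisor is also necessary: at a vertex the Ricci tensor is not
controlled even when $K\equiv 0$ and $W$ is bounded above and below
(\S\ref{vertex}). We do not determine the optimal weight in dimensions $n\ge3$.

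The first estimate is proved in \S\ref{s2}--\S\ref{s3} by the affine blow-up
analysis of \cite{CLS1}, applied to a tangential version of the Pick invariant.
The second needs a different method, developed in \S\ref{s4}. We work in
isothermal coordinates, where the equations are linear, as Donaldson \cite{D2} and
Weber \cite{W1,W2} did for scalar-flat metrics. The main point is that $B_a$
contains a conformal disk of diameter comparable to $a$ around each point of the
divisor near its center, however large the curvature is. The theorem is deduced
in \S\ref{s5}, and the examples are in \S\ref{s6}.

\section{K\"ahler geometry near a toric divisor}\label{s1}

In this section we fix the notation. Latin indices run from $1$ to $n$, Greek
indices run from $2$ to $n$, and repeated indices are summed. The letters $c,C$
denote positive constants, and $X\asymp Y$ means $cY\le X\le CY$.

\subsection{Potentials and coordinate charts}

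Let $n\ge2$ and write $t=\xi_1$. Let $\Omega$ be a convex, relatively open subset
of the half-space $\{t\ge0\}\subset\real^n$. Put $Z=\Omega\cap\{t=0\}$ and
$\Omega^\circ=\Omega\setminus Z$. We denote by $\mc G(\Omega)$ the set of functions
$$
u=t\log t+\psi,\qquad\psi\in C^\infty(\Omega),
$$
with $(u_{ij})>0$ on $\Omega^\circ$ and $(u_{\alpha\beta})>0$ on $\Omega$. The
symplectic potential of a toric manifold has this form on every half-ball that
meets only one facet.

We recall some facts from \cite{A,Gu}. Let $x_i=u_i$, and let
$$
G=u_{ij}d\xi_id\xi_j,\qquad g=G+u^{ij}dy_idy_j .
$$
The metric $g$ is K\"ahler, with holomorphic coordinates $x_j+\sqrt{-1}y_j$. We call
these the {\em log-affine chart}. If $y_1$ is taken modulo $4\pi$, then $g$ extends
smoothly to a domain $M\subset\cplane^n$ in the {\em divisor chart}
$$
z_1=e^{(x_1+\sqrt{-1}y_1)/2},\qquad z_\alpha=x_\alpha+\sqrt{-1}y_\alpha .
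$$
It is invariant under translations of $y$. The orbit space is $(\Omega,G)$, and the
divisor $\{z_1=0\}$ lies over $Z$. We write $B_a(q)\subset\Omega$ for the geodesic
ball of $G$. It is the moment image of a geodesic ball of $M$, and
{\em its closure is always assumed to be compact in $\Omega$}.

On invariant functions the Laplacian of $g$ is $\df\phi=(u^{ij}\phi_i)_j$, and
$\df x_j=0$ on $\Omega^\circ$. The scalar curvature is $K=-(u^{ij})_{ij}$. Put
$$
w=\det(u^{ij}),\qquad W=e^{-x_1}w,\qquad V=\log W,\qquad\Psi=|\nabla V|^2 .
$$
Up to a constant factor, $W$ is the determinant of $g$ in the divisor chart. Hence
\begin{equation}\label{ric}
\df V=-K,\qquad Ric(X,X)=-\tfrac12\big(\nabla^2V(X,X)+\nabla^2V(JX,JX)\big).
\end{equation}
The curvature of $g$ is measured by $\mc K_m=\sum_{j=0}^m|\nabla^jRm|^{2/(j+2)}$.

\subsection{Affine transformation rules}

\begin{defn}
We say that $u$ is {\em $(m,N)$-admissible} on a set $B\subset\Omega$ if, for some
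Euclidean norm on $\real^n$, the set $B$ has diameter at most $1$ and
$|D^j_\xi K|\le N$ on $B$ for $0\le j\le m+1$.
\end{defn}
For instance, if $\Omega$ is a half-ball of radius $b$ and
$\|K\|_{C^{m+1}(\Omega)}\le N$, then $u$ is $(m,C(b,m)N)$-admissible on $\Omega$.

Adding an affine function to $u$, or making an affine change of
$(\xi_2,\dots,\xi_n)$, changes neither the metric nor admissibility, and multiplies
$W$ by a constant. The {\em shear} $\xi_2\mapsto\xi_2+\lambda t$ also preserves the
metric and admissibility, but it replaces $V$ by $V+\lambda x_2$. The {\em scaling}
$u\mapsto\lambda u(\xi/\lambda)$ multiplies $g$ by $\lambda$, $N$ by $\lambda^{-1}$, and
$W$ by a constant.

\subsection{The tangential Pick invariant}

Let $A=(u_{ijk})$ be the cubic form on $\Omega^\circ$. Its trace is
\begin{equation}\label{trace}
\tr A=-d\log w=-dx_1-dV .
\end{equation}
Let $\phi$ be an affine function of $\xi$ (upper signs below) or of $x$ (lower signs).
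On horizontal vectors its Hessian is $\mp\frac12A(\nabla\phi,\cdot,\cdot)$. The
Hessian on $M$ is $J$-invariant in the first case and $J$-anti-invariant in the
second. Therefore
\begin{equation}\label{hess}
|\nabla^2\phi|^2=\tfrac12|A(\nabla\phi,\cdot,\cdot)|^2,\qquad
d|\nabla\phi|^2=\mp A(\nabla\phi,\nabla\phi,\cdot).
\end{equation}
Put $\eta=u^{11}=|\nabla t|^2$ and $(P_{\alpha\beta})=(u_{\alpha\beta})^{-1}$. In an
orthonormal frame with $e_1=\nabla t/\sqrt\eta$, define
$$
\mc T=\sum_{\alpha,i,j}A(e_\alpha,e_i,e_j)^2
=2P_{\alpha\beta}\langle\nabla^2x_\alpha,\nabla^2x_\beta\rangle .
$$
Since $u_{\alpha\beta}=\langle\nabla x_\alpha,\nabla x_\beta\rangle$, the function $\mc T$
is smooth on $M$. It depends only on $g$ and its first derivatives in the divisor
chart.

We write $|\p g|$ for the norm, with respect to $g$, of the tensor of first partial
derivatives of $g$ in a given chart. In the log-affine chart $|\p g|\le C|A|$.

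\begin{lemma}\label{first}
At a point where $\mc T+\Psi\le5$ we have
$$
|A|+|\nabla x_1|\le C(1+\eta^{-\frac12}),\qquad
|\nabla\log(1+\sqrt\eta)|\le C,
$$
and $|\p g|\le C(1+\sqrt\eta)$ in the divisor chart. Here $C=C(n)$.
\end{lemma}
\pf By continuity we may work over $\Omega^\circ$. Since
$\langle dt,dx_j\rangle=\delta_{1j}$, there is an orthogonal decomposition
$$
dx_1=dt/\eta+\lambda_\alpha dx_\alpha,\qquad\lambda_\alpha=P_{\alpha\beta}u_{1\beta}.
$$
Evaluating \eqref{trace} on $e_\alpha$ and on $e_1$ gives
$|\lambda_\alpha dx_\alpha|\le C$ and $|A(e_1,e_1,e_1)|\le\eta^{-1/2}+C$. This proves the
first inequality. The second follows from $d\log\eta=-A(e_1,e_1,\cdot)$. For the
third, write
\begin{equation}\label{gform}
g=\gamma\,|2dz_1-z_1\lambda_\alpha dz_\alpha|^2+P_{\alpha\beta}dz_\alpha d\bar z_\beta,
\qquad\gamma=\frac{\eta}{|z_1|^2}=W\det(u_{\alpha\beta}).
\end{equation}
The logarithmic derivatives of $\gamma$ and of the matrix $P$ are bounded by
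$C(\mc T+\Psi)^{1/2}$. Also $\sqrt\gamma\,|dz_1|\le C(1+\sqrt\eta)$. Finally
$d\lambda_\alpha=P_{\alpha\beta}A(\p/\p\xi_\beta,\nabla t/\eta,\cdot)$, so
$\sqrt\gamma\,|z_1|\,|d\lambda_\alpha\otimes dx_\alpha|\le\sqrt{\mc T}$. Differentiating
\eqref{gform} gives the result. \done

\section{Convergence theorems and Bernstein properties}\label{s2}

\subsection{Bootstrapping}

The next lemma shows that the derivatives of $K$ along $M$ are controlled without
any assumption on the convexity of $u$.

\begin{lemma}\label{boot}
Let $u$ be $(m,N)$-admissible on $B_1(q)$, with $N\le1$. Suppose that one of the two
charts is defined over $B_1(q)$ and that $|\p g|\le C_0$ there. Make a complex affine
change of the chart so that a point over $q$ is the origin and $g$ is Euclidean at
that point. Then on a ball of radius $c$ about the origin
$$
g\asymp g_{Euc},\qquad\|g\|_{C^{m+2,1/2}}\le C,\qquad\|K\|_{C^{m+1}}\le CN .
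$$
The constants depend only on $n$, $m$ and $C_0$.
\end{lemma}
\pf Integrating $|\p g|\le C_0$ along rays shows that a ball $\mathbb B$ of radius $c$
lies over $B_1(q)$, and that $g$ is uniformly elliptic and Lipschitz on it.

Let $\phi$ be a linear function of $\xi$ of norm one, for the norm in the definition
of admissibility. Its oscillation on $\mathbb B$ is at most $1$. Since
$\nabla\xi_j=\p/\p x_j$, the vector field $Y=\nabla\phi$ has affine coefficients in
either chart. Let $\mathsf m=\max_{\mathbb B}|Y|$. As $Y$ is affine, $|Y|\ge\mathsf m/C$ on
some ball of radius $1/C$ in $\mathbb B$. The integral curve of $Y$ from the center of
that ball leaves it, and on the way $\phi$ increases by at least $\mathsf m/C$. Hence
$\mathsf m\le C$. From $d\phi=g(Y,\cdot)$ and the chain rule we get, for $j\le m$, a bound
$\|K\|_{C^{j+1}}\le CN$ as soon as $g$ is bounded in $C^j$.

Now use the equations $\df\log\det(g_{i\bar j})=-K$ and
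$$
g^{k\bar l}\p_k\p_{\bar l}g_{i\bar j}=\p_i\p_{\bar j}\log\det(g_{k\bar l})
+g^{k\bar l}g^{p\bar q}\p_ig_{k\bar q}\,\p_{\bar j}g_{p\bar l}
$$
on shrinking balls. By the Schauder estimate, the first bounds $\log\det g$ in
$C^{2,1/2}$. The second then bounds $g$ in $W^{2,p}$ for all $p$, and so in
$C^{2,1/2}$. Each repetition gains one derivative, up to $C^{m+2,1/2}$. \done

\begin{corollary}\label{scale}
Let $u$ be $(m,N)$-admissible on $B_\rho(q)$, with $N\rho^2\le1$. Suppose either that
$\mc T+\Psi\le\rho^{-2}$ on $B_\rho(q)$, or that $B_\rho(q)\subset\Omega^\circ$ and
$|A|\le\rho^{-1}$ there. Then $\mc K_m(q)\le C\rho^{-2}$ and
$|\nabla K|(q)\le CN\rho^{-1}$.
\end{corollary}
\pf Scale so that $\rho=1$. In the first case Lemma \ref{first} shows that either
$\eta\le C$ on the whole ball or $\eta\ge1$ on the whole ball. So in all cases one of
the two charts satisfies the hypothesis of Lemma \ref{boot}. \done

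\subsection{A convergence theorem}

The following is a version of the convergence theorem in \cite[\S2.4]{CLS1}. In the
log-affine chart we allow any real affine change of $x$, and $y_1$ ranges over $\real$.

\begin{theorem}\label{conv}
Let $u_k$ be $(0,N_k)$-admissible on $B_{R_k}(q_k)$, where $R_k\to\infty$ and
$N_k\to0$. Use the same kind of chart for all $k$. Suppose that, for each $R$,
$|\p g_k|\le C(R)$ over $B_R(q_k)$ when $k$ is large. Suppose also that the point over
$q_k$ with $y=0$ has bounded coordinates, and that $g_k\asymp g_{Euc}$ at this point.

Then a subsequence of $g_k$ converges in $C^2_{loc}$ to a smooth, complete,
scalar-flat, invariant K\"ahler metric on an invariant domain $M_\infty$. If the chart
is the divisor chart and $M_\infty$ meets $\{z_1=0\}$, then the functions $t$ converge
to a function which is zero on $\{z_1=0\}$ and positive elsewhere.
\end{theorem}
\pf Integration along geodesics gives $g_k\asymp g_{Euc}$ over $B_R(q_k)$, with
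constants depending on $R$. By Lemma \ref{boot}, each point over $B_R(q_k)$ is the
center of a Euclidean ball of radius $c(R)$ on which $g_k$ is bounded in $C^{2,1/2}$.
Pass to a subsequence so that the sets over $B_R(q_k)$ converge in the Hausdorff sense
for each integer $R$. Let $M_\infty$ be the union of the limits. It is open, connected
and invariant, and a further subsequence of $g_k$ converges on it. A curve of length
less than $R$ from the base point stays in the $R$-th limit set, which is compact
modulo the symmetries. So the limit metric is complete. It is scalar-flat, and it is
smooth by the bootstrapping above.

For the last statement, $dt=g_k(\p/\p x_1,\cdot)$ converges and $t=0$ on $\{z_1=0\}$.
The limit is nonnegative and has no critical point where $z_1\ne0$. \done

\subsection{Bernstein properties}

The limit metrics have local potentials, so the formulas of \S\ref{s1} apply to them.
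We use Calabi's theorem \cite{Ca}: if a Hessian metric is complete and its local
potentials satisfy $\det D^2u=\mathrm{const}$, then $A\equiv0$. We also use the gradient
estimate of Cheng and Yau \cite{CY}: a positive harmonic function $h$ on a ball of
radius $R$ with $Ric\ge0$ satisfies $|\nabla\log h|\le C/R$ at the center.

When $n=2$, the Gauss curvature $k_G$ of $G$ satisfies $8k_G=|A|^2-|\tr A|^2$, and
$|A|^2\ge\frac34|\tr A|^2$. With $r=\sqrt w$, this and $\df\log w=-K$ give
\begin{equation}\label{gauss}
k_G\ge-\tfrac18|\nabla\log r|^2,\qquad\Delta_Gr=-\tfrac12Kr .
\end{equation}

\begin{theorem}\label{bern}
Let $(M_\infty,g)$ be a limit as in Theorem \ref{conv}.
\begin{enumerate}
\item[(a)] If $M_\infty$ does not meet the divisor and $\log w$ is an affine function
of $x$, then $A\equiv0$.
\item[(b)] If $M_\infty$ meets the divisor and $W$ is constant, then $\mc T\equiv0$.
\item[(c)] If $n=2$, $M_\infty$ does not meet the divisor and $|A|$ is bounded, then
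$A\equiv0$.
\end{enumerate}
\end{theorem}
This theorem is only a tool for us. Part (a) is contained in \cite{U}, part (c) is due
to Jia and Li (see \cite[\S3.3]{CLS1}), and for $n=2$ part (b) is close to the
classification in \cite{W2}. We give direct proofs, based on the following lemma.

\begin{lemma}\label{maxp}
Let $d$ be the distance from a point in a complete Ricci-flat manifold. Let $F$ be a
continuous function with values in $[-\infty,\infty)$, smooth where it is positive.
Suppose that for each $\delta>0$ there are $c_\delta,C_\delta>0$ with
$$
\df F\ge\frac{c_\delta\,e^F}{1+d^2}-C_\delta|\nabla F|^2\qquad\text{on }\{F>\delta\}.
$$
Then $F\le0$.
\end{lemma}
\pf For $0<\eps<1<R$ put $\chi=1-d^2/R^2$. Consider a maximum point of
$\Xi=F-\eps\log(1+d^2)+2\log\chi$ on $\{d<R\}$. If $F\le\delta$ there, then
$\Xi\le\delta$. Otherwise the Laplacian comparison theorem, in the barrier sense, bounds
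both $\df F$ and $|\nabla F|^2$ from above by $C\eps(1+d^2)^{-1}+CR^{-2}\chi^{-2}$. Then
$\chi^2e^F\le C'_\delta(\eps+(1+d^2)R^{-2})$, and so
$e^\Xi\le C'_\delta(\eps+2R^{-2\eps})$. Let $R\to\infty$, then $\eps\to0$, then
$\delta\to0$. \done

\n{\bf Proof of Theorem \ref{bern}.} In cases (a) and (b) the metric is Ricci-flat and
$\ell=\log w$ is affine in $x$. Let $\phi$ be $\ell$ or $t$. Then $\df\phi$ is constant,
because $\df t=\p\ell/\p x_1$. Take an orthonormal frame with
$e_1=\nabla\phi/|\nabla\phi|$. The Bochner formula and \eqref{hess} give
\begin{equation}\label{boch}
\df\log|\nabla\phi|^2=\sum_\alpha A_{11\alpha}^2+\sum_{\alpha,\beta}A_{1\alpha\beta}^2 .
\end{equation}
Let $\Phi=|\nabla\ell|^2$. For $\phi=\ell$ we have $A_{11j}=e_j\log\Phi$ and
$\sum_iA_{1ii}=-\sqrt\Phi$. Hence
\begin{equation}\label{Phi}
\df\log\Phi\ge\sum_\alpha(e_\alpha\log\Phi)^2
+\frac1{n-1}\big(\sqrt\Phi+e_1\log\Phi\big)^2 .
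\end{equation}

(a) By \eqref{Phi}, Lemma \ref{maxp} applies to $\log(\Phi/\eps)$ for every $\eps>0$. So
$w$ is constant, and Calabi's theorem applies.

(b) Now $\ell=x_1+\mathrm{const}$ and $\df t=1$. The function $t+R^2-s^2/2$ is positive and
harmonic on $M_\infty\times\{|s|<R\}$. Apply the gradient estimate at $(q,0)$ with
$R^2=t(q)$. This gives $\eta\le Ct$, and therefore $t\le C(1+d^2)$.

Both $\eta/t$ and $t\Phi$ tend to $1$ at the divisor. By \eqref{boch}, the function
$F=\log(\eta/t)$ satisfies $\df F\ge-\df\log t=(e^F-1)/t$. Lemma \ref{maxp} gives
$\eta\le t$.

Next let $F=\log(t\Phi)$, and use the frame of \eqref{Phi}. Since
$\langle\nabla t,\nabla x_1\rangle=1$, we have $e_1\log t=e^{-F}\sqrt\Phi$ and
$$
\df\log t=\Phi(e^{-F}-e^{-2F})-\sum_\alpha(e_\alpha\log t)^2 .
$$
Add this to \eqref{Phi}. Where $F>0$ we obtain
$$
\df F\ge\frac1{n-1}\big((1-e^{-F})\sqrt\Phi+e_1F\big)^2-2|\nabla F||\nabla\log t| .
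$$
There $|\nabla\log t|^2\le1/t\le\Phi$. So
$\df F\ge c_\delta\Phi-C_\delta|\nabla F|^2$ on $\{F>\delta\}$. As $\Phi=e^F/t$,
Lemma \ref{maxp} gives $t\Phi\le1$.

Now $1=\langle\nabla t,\nabla x_1\rangle^2\le\eta\Phi\le1$. Thus $\eta=t$ and $\nabla x_1$ is
parallel to $\nabla t$, which means that $u_{1\alpha}=0$. Consequently $\mc T$ is the
squared norm of the cubic form of $u$ restricted to a level set of $t$. These level
sets are complete, and $\det(u_{\alpha\beta})=\eta e^{-x_1}/W$ is locally constant on them.
Calabi's theorem gives $\mc T\equiv0$.

(c) The function $r$ is harmonic for $G$, so $\Delta_G\log|\nabla r|^2=2k_G$ where
$\nabla r\neq0$. By \eqref{gauss}, the bounded function $\Phi=|\nabla\log r|^2$ satisfies
$\Delta_G\log\Phi=2k_G+2\Phi\ge\frac74\Phi$ where it is positive. Since $k_G$ is bounded,
the Omori--Yau maximum principle gives $\Phi\equiv0$. Now apply (a). \done

\section{Affine blow-up analysis and estimates in all dimensions}\label{s3}

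This section is devoted to the following theorem.

\begin{theorem}\label{thmA}
Let $n\ge2$ and $m\ge0$. Let $u\in\mc G(\Omega)$ be $(m,N)$-admissible on $B_a(q)$, and put
$$
\mathsf M=(N+a^{-2})\Big(\frac{\sup_{B_a(q)}W}{W(q)}\Big)^{\frac12}.
$$
Then at $q$
$$
\mc K_m+\Psi\le C\,\mathsf M,\qquad|\nabla K|^2\le CN^2\,\mathsf M,
$$
where $C$ depends only on $n$ and $m$.
\end{theorem}

\begin{remark}
Take $n=m=2$ and apply the theorem to the ball of radius $a/2$ about each point of
$B_{a/2}$. This gives \eqref{old}. The bound $|K|\ge\delta$ is needed only to pass from
$\nabla K$ to $\nabla\log|K|$, and the convexity assumption on the edge is not needed.
\end{remark}

\subsection{A differential inequality}

The next lemma is Inequality-I of \cite[\S5.1]{CLS1}, in our normalization.

\begin{lemma}\label{ineq}
Suppose that $W\le1$, and let $\mc P=\exp(\frac12W^{1/4})W^{1/2}\Psi$. Where $\mc P>0$,
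$$
\frac{\df\mc P}{\mc P}\ge\frac1{64}W^{\frac14}\Psi-\frac{2|\nabla K|}{\sqrt\Psi}-|K| .
$$
\end{lemma}
\pf Write $\mc P=e^{\phi(V)}\Psi$ with $\phi(V)=\frac12V+\frac12e^{V/4}$. Let
$e=\nabla V/\sqrt\Psi$, $h_1=\nabla^2V(e,e)$ and $h_2=\nabla^2V(Je,Je)$. Then
$\langle\nabla\Psi,\nabla V\rangle=2h_1\Psi$. By the Bochner formula and \eqref{ric},
\begin{align*}
e^{-\phi}\df\mc P\ge{}&2h_1^2+(4\phi'-1)h_1\Psi+2h_2^2-h_2\Psi+(\phi''+\phi'^2)\Psi^2\\
&-2|\nabla K|\sqrt\Psi-\phi'K\Psi .
\end{align*}
Minimizing over $h_1$ and $h_2$, the first line is at least
$(\phi''-(\phi'-\frac12)^2)\Psi^2$. Finally
$\phi''-(\phi'-\frac12)^2=\frac1{32}W^{1/4}-\frac1{64}W^{1/2}$ and $0<\phi'<1$. \done

\subsection{Proof of Theorem \ref{thmA}}

Replacing $a$ by $\min(a,N^{-1/2})$, we may assume that $Na^2\le1$. Normalize
$\sup_{B_a(q)}W=1$ and put $\mc R=\mc T+\Psi$. It suffices to prove
\begin{equation}\label{goal}
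W^{\frac12}\mc R\,\big(a-d(q,\cdot)\big)^2\le C\qquad\text{on }B_a(q).
\end{equation}
Indeed, \eqref{goal} gives $|\nabla W^{1/4}|\le C/a$ on $B_{a/2}(q)$. Hence
$\mc R\le\rho^{-2}$ on $B_\rho(q)$ for $\rho=caW^{1/4}(q)$, and Corollary \ref{scale}
finishes the proof.

Let $q_*$ be a maximum point of the left side of \eqref{goal}, and let
$4s=a-d(q,q_*)$. Scale so that $W^{1/2}\mc R=1$ at $q_*$. Then $W^{1/2}\mc R\le4$ on
$B_{2s}(q_*)$. If \eqref{goal} fails, there is a sequence of potentials for which
$s\to\infty$, and hence $N\to0$. We omit the index of the sequence.

\v\n{\em Step 1: $W^{1/2}\Psi\to0$ uniformly on $B_{s/2}(q_*)$.} We have
$|\nabla W^{1/4}|\le\frac12$ on $B_{2s}(q_*)$. For $p\in B_s(q_*)$ let
$\rho=\frac14W^{1/4}(p)$. On $B_\rho(p)$ we get $W^{1/4}\ge\frac12W^{1/4}(p)$, and so
$\mc R\le\rho^{-2}$. By Corollary \ref{scale},
$$
|Ric|\le CW^{-\frac12},\qquad|\nabla K|\le CNW^{-\frac14}\qquad\text{on }B_s(q_*).
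$$
Let $d$ be the distance in $M$ from a point over $q_*$. Apply the Laplacian comparison
theorem to the last piece, of length $\frac12\min(d,\rho)$, of a minimal geodesic. This
gives $\df d\le C/d+CW^{-1/4}$ on $\{0<d<s\}$ in the barrier sense.

Put $\chi=1-d^2/s^2$. At a positive maximum of $\chi^2\mc P$ on $\{d<s\}$ we have
$$
\df\mc P/\mc P\le Cs^{-2}\chi^{-2}+Cs^{-1}\chi^{-1}W^{-\frac14}.
$$
Multiply by $W^{1/4}\le1$ and use Lemma \ref{ineq}. Since $\mc P\asymp W^{1/2}\Psi$,
$$
\mc P\le C\big(N\mc P^{-\frac12}+N+s^{-2}\chi^{-2}+s^{-1}\chi^{-1}\big).
$$
Thus $\max\chi^2\mc P\le C(N^{2/3}+s^{-1})\to0$.

\v\n{\em Step 2: blow-up.} Multiply $g$ by $W^{-1/2}(q_*)\ge1$ and divide $W$ by $W(q_*)$.
This leaves $W^{1/2}\mc R$ and $W^{1/2}\Psi$ unchanged. By Step 1,
$|\nabla W^{1/4}|\to0$. So on each ball $B_R(q_*)$ we have $W\to1$, $\Psi\to0$ and
eventually $\mc R\le5$. Moreover $\mc T(q_*)\to1$. After passing to a subsequence there
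are two cases.

Suppose that $\eta(q_*)$ is bounded. Normalize $u$, without shearing, so that
$\gamma=1$, $P_{\alpha\beta}=\delta_{\alpha\beta}$ and $x_\alpha=0$ at $q_*$. By Lemma
\ref{first} and \eqref{gform}, Theorem \ref{conv} applies in the divisor chart. The
limit has constant $W$, and $\mc T=1$ at the base point. This contradicts Theorem
\ref{bern}(b) if the limit meets the divisor, and Theorem \ref{bern}(a) if it does not.

Suppose that $\eta(q_*)\to\infty$. By Lemma \ref{first}, $\eta\to\infty$ on each
$B_R(q_*)$, and $|A|$ and $|\nabla x_1|$ are bounded there. Apply Theorem \ref{conv} in
the log-affine chart, normalized at $q_*$. The original function $x_1-x_1(q_*)$ converges
to a linear function of the new coordinates $x$. Since $\log w=x_1+V$, the limit has
affine $\log w$. But $|A|\ge1$ at the base point, contradicting Theorem \ref{bern}(a).
\done

\subsection{Interior estimate on surfaces}

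Away from the divisor no weight is needed when $n=2$. The following is the interior
estimate of \cite[\S4.2]{CLS1}, under our hypothesis on $K$.

\begin{prop}\label{interior}
Let $n=2$, and let $u$ be $(m,N)$-admissible on $B_a(q)\subset\Omega^\circ$, with
$Na^2\le1$. Then $|A|\le C/a$ on $B_{a/2}(q)$. At $q$ we have $\mc K_m\le Ca^{-2}$ and
$|\nabla K|\le CN/a$.
\end{prop}
\pf We may assume that the closed ball misses $Z$. Suppose that the maximum of
$|A|\,(a-d(q,\cdot))$ is unbounded along a sequence, and scale so that $|A|=1$ at the
maximum point. Then $|A|\le2$ on balls whose radii tend to infinity, and $N\to0$. Theorem
\ref{conv} gives a limit that contradicts Theorem \ref{bern}(c). The remaining estimates
follow from Corollary \ref{scale}. \done

\section{Isothermal coordinates on toric surfaces}\label{s4}

From now on $n=2$, and we write $x=x_2$. In this section $Z\ne\emptyset$.

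\subsection{The linear equations}

Put $E=1/u^{11}$ and $P=1/u_{22}$, so that $P=wE$. The functions $(t,x)$ are
coordinates on $\Omega$, and $G=E\,dt^2+P\,dx^2$. The partial Legendre transform
$u^*(t,x)=x\xi_2-u$ satisfies
\begin{equation}\label{partial}
u^*_x=\xi_2,\qquad u^*_{xx}=P,\qquad u^*_{tt}=-E,\qquad\text{and hence}\quad P_{tt}+E_{xx}=0 .
\end{equation}
Also $tE=1$ on $Z$.

The real locus $\Sigma=M\cap\real^2$ is a smooth surface, made of two copies of
$(\Omega,G)$ glued along $Z$. It is simply connected. By uniformization we identify it
with the unit disk or the plane, with coordinate $\zeta=\theta+\sqrt{-1}\vp$, so that the
reflection in $Z$ is complex conjugation and $\Omega^\circ=\Sigma\cap\{\vp>0\}$. Write
$$
G=Q\,|d\zeta|^2 .
$$
The function $r=\sqrt w$ extends to the smooth odd function $z_1\sqrt W$. The functions
$r/\vp$ and $t/\vp^2$ are smooth, even and positive.

In this section and in the proof of Theorem \ref{thmB}, the operators $\nabla$, $\Delta$,
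$\dv$ and the disks $D_\rho(\zeta)$ are Euclidean in $\zeta$. The distance $d$ and the
balls $B_\rho$ still refer to $G$.

The vectors $\nabla t$ and $\nabla x$ are orthogonal, $|\nabla t|=r|\nabla x|$, and
\begin{equation}\label{Q}
Q=E|\nabla t|^2=P|\nabla x|^2=\nabla t\cdot\nabla x_1 .
\end{equation}
Since $\df\phi=(rQ)^{-1}\dv(r\nabla\phi)$, we have on $\Omega^\circ$
\begin{equation}\label{lin}
\Delta r=-\tfrac12KQr,\quad\dv(r\nabla V)=-KQr,\quad
\dv(r\nabla x)=0,\quad\dv(r^{-1}\nabla t)=0 .
\end{equation}
From \eqref{gauss} and $\Delta\log Q=-2k_GQ$ we get
\begin{equation}\label{super}
\Delta\big(\log Q+\tfrac14\log r\big)\le-\tfrac18KQ .
\end{equation}
Weber \cite{W1} used a similar conformal change, with $r$ in place of $r^{1/4}$. For us it
is important that the exponent is less than $2$.

\subsection{Harnack inequalities}

We regard an even function of $\vp$ as a function of $(\theta,Y)\in\real\times\real^{j+1}$
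with $|Y|=|\vp|$. Then $\Delta+j\vp^{-1}\p_\vp$ is the Laplacian of $\real^{j+2}$. For the
Harnack, Schauder and $W^{2,p}$ estimates used below, see \cite[Chapters 6, 8, 9]{GT}.

\begin{lemma}\label{rt}
Let $\mc U\subset\Sigma$ be a symmetric domain on which $|K|Q\le C_0$. Then
$\beta=\log(r/\vp)$ and $\log(t/r^2)$ are bounded in $C^{1,1/2}$ on compact subsets of
$\mc U$, up to additive constants. The bounds depend only on $C_0$, $\mc U$ and the subset.
\end{lemma}
\pf By \eqref{lin}, $r/\vp$ is a positive solution of $\Delta h+\frac12KQh=0$ in
$\real^4$. The Harnack and $W^{2,p}$ estimates give the bound for $\beta$. Again by
\eqref{lin}, $t/r^2$ is a positive solution of
$\Delta h+3\nabla\beta\cdot\nabla h=KQh$ in $\real^5$, and the same estimates apply. \done

\begin{lemma}\label{Eint}
If $D_{2\rho}(\zeta)\subset\Omega^\circ$ and $|K|Q\rho^2\le C_0$ there, then
$|\nabla\log r|\le C/\rho$ and $E\asymp E(\zeta)$ on $D_\rho(\zeta)$, with constants
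depending only on $C_0$.
\end{lemma}
\pf The first bound follows from the equation for $r$, and it holds on
$D_{3\rho/2}(\zeta)$. Put $h=rE$. By \eqref{partial}, the form
$$
P_t\,dx-E_x\,dt=*dh+h\,(r_t\,dx+r^{-2}r_x\,dt)
$$
is closed, where $*dt=r\,dx$. The form in parentheses has the same length as $d\log r$.
So $\dv(\nabla h+h\mathbf b)=0$ with $|\mathbf b|=|\nabla\log r|$, and the Harnack
inequality applies to $h$. \done

Near $Z$ the conformal factor $Q$ does not satisfy a Harnack inequality. The next lemma
is the substitute. It uses a theorem of Hueber and Sieveking \cite{HS}: on a ball, the
Green function of a uniformly elliptic operator $a_{ij}\p_i\p_j$ with H\"older
coefficients is comparable to that of the Laplacian, with constants depending only on
the ball, the ellipticity and the H\"older norms.

\begin{lemma}\label{bdry}
There is a universal $\kappa\in(0,\frac1{10})$ with the following property. Let $p\in Z$,
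$D_\rho(p)\subset\Sigma$, and $|K|Q\rho^2\le1$ on $D_\rho(p)$. Put
$\hat Q=Q(p+\sqrt{-1}\kappa\rho)$. Then on $D_{2\kappa\rho}(p)$, with universal constants,
$$
Q\asymp Q(p)+\hat Q\,\vp^2/\rho^2,\qquad Q(p)\le C\hat Q,\qquad|\nabla t|\asymp t/|\vp| .
$$
Moreover $(x,\operatorname{sgn}(\vp)\sqrt t)$ is a uniformly bi-Lipschitz chart on this
disk, once each component is divided by the length of its gradient at $p$.
\end{lemma}
\pf Take $p=0$ and $\rho=1$. The relations $|\nabla t|=r|\nabla x|$ and
$P_{tt}+(P/r^2)_{xx}=0$ are preserved if $t,r,x$ are multiplied by $c_1,c_2,c_1/c_2$. So we
may assume that $r/\vp=1$, $t/\vp^2=\frac14$ and $x=0$ at the origin. Then $Q$ is a
constant multiple of $P|\nabla x|^2$. Put $h=t/r^2$ and
$s=2\operatorname{sgn}(\vp)\sqrt t$. The product $hP$ is constant on $Z$.

The vector $\nabla x$ is obtained from $\sqrt h\,\nabla s$ by rotation through a right
angle. By Lemma \ref{rt}, the map $(x,s)$ is bounded in $C^{1,1/2}$ near $0$, and its
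differential at $0$ is $\operatorname{diag}(\pm\frac12,1)$. So it is a uniformly
bi-Lipschitz chart on a disk of universal radius. On this disk $|\nabla x|\asymp1$,
$|\nabla t|\asymp t/|\vp|$, and $h\asymp1$ is uniformly Lipschitz. It remains to estimate $P$.

Regard $F=P/t$ as a function of $(x,Y)\in\real\times\real^4$, with $|Y|=|s|$. Let
$\mc A=\Delta_Y+h\,\p_x^2$. Since $(tF)_{tt}=\Delta_YF$, the equation for $P$ says that
$$
\mc A^*F=\Delta_YF+(hF)_{xx}=0\qquad\text{for }Y\ne0 .
$$
The functions $F-4P(0,x)|Y|^{-2}$ and $hF-\mathrm{const}\cdot|Y|^{-2}$ are smooth. Hence, as
distributions, $\mc A^*F=-\nu$, where $\nu$ is the measure $16\pi^2P(0,x)\,dx$ on the line
$Y=0$. Its density is comparable to $P_0=P(0,0)$.

Fix balls $\mathbb B'\Subset\mathbb B$ about $0\in\real^5$ of universal radii. Let $F_1$ be
the solution of $\mc A^*F_1=-\nu|_{\mathbb B'}$ that vanishes on $\p\mathbb B$. The Green
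function is comparable to $|X-X'|^{-3}$ for $X,X'\in\mathbb B'$. Integrating along the line
gives $F_1\asymp P_0|Y|^{-2}$ on $\frac12\mathbb B'$.

Next, $F\ge F_1$. To see this, let $\phi$ be smooth with $\mc A\phi\le0$ in $\mathbb B$ and
$\phi=0$ on $\p\mathbb B$. Then $\phi\ge0$. Since $F$ is positive and integrable on
$\p\mathbb B$, Green's formula gives
$\int F(-\mc A\phi)\ge\int\phi\,d\nu\ge\int F_1(-\mc A\phi)$, and $-\mc A\phi$ is an
arbitrary nonnegative test function.

So $F-F_1$ is a nonnegative solution of $\mc A^*(F-F_1)=0$ in $\mathbb B'$. This is a
divergence form equation with bounded coefficients. By the Harnack inequality, $F-F_1$ is
comparable on $\frac12\mathbb B'$ to a constant $P_1\ge0$. Therefore
$P\asymp P_0+P_1s^2$ near the origin, which proves the lemma for small $\kappa$. \done

\subsection{Uniform control of conformal disks}\label{disks}

In this subsection $p_0\in Z$, $u$ is $(0,N)$-admissible on $B_a(p_0)$, and
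$Na^2\le\eps_0$ for a small universal constant $\eps_0\le 1$. Let $\mc B\subset\Sigma$ be the
double of $B_a(p_0)$. Put
$$
\md(\zeta)=d(\zeta,\p\mc B),\qquad
\delta(\zeta)=\tfrac12\operatorname{dist}_{Euc}(\zeta,\cplane\setminus\mc B).
$$
Note that $\md\le2a$ on $\mc B$, and that $\delta\ge\frac12\delta(\zeta)$ on
$D_{\delta(\zeta)}(\zeta)$.

\begin{lemma}\label{upper}
If $\eps_0$ is small, then $Q\delta^2\le Ca^2$ on $\mc B$, with $C$ independent of $\eps_0$.
\end{lemma}
\pf Let $\zeta_*=\theta_*+\sqrt{-1}\vp_*$, with $\vp_*\ge0$, be a maximum point of
$Q\delta^2$. Put $Q_*=Q(\zeta_*)$ and $\rho=\min(\delta(\zeta_*),(4NQ_*)^{-1/2})$. On
$D_\rho(\zeta_*)$ we have $Q\le4Q_*$ and $|K|Q\rho^2\le1$.

We claim that $Q\ge cQ_*$ on some disk of radius $c\rho$ in $D_\rho(\zeta_*)$. If
$\vp_*\le\kappa\rho/2$, this follows from Lemma \ref{bdry} applied to
$D_{\rho/2}(\theta_*)$. Otherwise Lemma \ref{Eint} gives $E\asymp E(\zeta_*)$ on
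$D_{\kappa\rho/4}(\zeta_*)$. By \eqref{Q}, $|\nabla t|\le C|\nabla t(\zeta_*)|$ there. The
equation $\Delta t=\nabla\log r\cdot\nabla t$ then gives a H\"older bound for $\nabla t$, so
$|\nabla t|\ge\frac12|\nabla t(\zeta_*)|$ on $D_{c\rho}(\zeta_*)$. This proves the claim.

At the center of that disk, $c\rho\sqrt{Q_*}\le\md\le2a$. Since
$(4N)^{-1/2}\ge a/(2\sqrt{\eps_0})$, for small $\eps_0$ this forces
$\rho=\delta(\zeta_*)$, and the lemma follows. \done

We fix $\eps_0$ so small that Lemma \ref{bdry} applies with $\rho=\delta(p)$ at every
$p\in Z\cap\mc B$. Define
$$
\hat p=p+\sqrt{-1}\kappa\delta(p),\qquad\mu(p)=\delta(p)\sqrt{Q(\hat p)},\qquad
\mc C=\{\zeta:|\vp|<\kappa\delta(\theta)\}.
$$
We call $\mc C$ the {\em collar}. The number $\mu(p)$ measures the size, in the metric $G$,
of the disk $D_{2\kappa\delta(p)}(p)$. More precisely, for $\zeta=p+\sqrt{-1}\vp$ with
$0\le\vp\le\kappa\delta(p)$, Lemma \ref{bdry} gives
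\begin{equation}\label{size}
d(\zeta,p)\le C\mu(p),\qquad d(\zeta,Z)\ge c\,\mu(p)\,\vp^2/\delta(p)^2 .
\end{equation}
For the second bound, note that a path from $\zeta$ to $Z$ must leave $D_{\vp/2}(\zeta)$.

\begin{lemma}\label{collar}
Suppose that $\mu\ge\eps\,\md$ on $Z\cap\mc B$, where $0<\eps\le1$. Then
$d(\cdot,Z)\ge c\,\eps\,\md$ on $\mc B\setminus\mc C$.
\end{lemma}
\pf Let $\zeta\in\mc B\setminus\mc C$. We may assume that $\vp(\zeta)>0$ and
$d(\zeta,Z)\le\frac12\md(\zeta)$. A shortest path from $\zeta$ to $Z$ stays in $\mc B$ and
enters the collar, so it passes through some point $\hat p$. By \eqref{size},
$$
\tfrac12\md(\zeta)\le\md(\hat p)\le\md(p)+C\mu(p)\le C\mu(p)/\eps,
\qquad d(\zeta,Z)\ge d(\hat p,Z)\ge c\,\mu(p).
$$
These two inequalities prove the lemma. \done

The next proposition is the key to the main theorem. Its constant does not depend on $W$
or on the curvature.

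\begin{prop}\label{key}
There is a universal $c>0$ such that $\mu\ge c\,\md$ on $Z\cap\mc B$.
\end{prop}
\pf The number $\eps=\inf\mu/\md$ is positive, because $Q$ is continuous and positive on
the compact set $\overline{\mc B}$. Suppose that $\eps\to0$ along a sequence of potentials,
whose index we omit. Choose $p_*$ with $\mu(p_*)\le2\eps\,\md(p_*)$. Scale the metric, and
translate and dilate $\zeta$, so that
$$
p_*=0,\qquad\delta(0)=1,\qquad\mu(0)=1 .
$$
Then $\eps\,\md(0)\ge\frac12$. So $\md(0)\to\infty$, and hence $a\to\infty$ and $N\to0$.

Passing to a subsequence, $\delta$ converges locally uniformly to a function
$\delta_\infty$. Let $\mc B_\infty$ be the component of $\{\delta_\infty>0\}$ that contains
$0$. It is a symmetric domain different from $\cplane$, and
$\mc B_\infty^+=\mc B_\infty\cap\{\vp>0\}$ is connected. Below, a statement about a compact
subset of $\mc B_\infty$ is meant to hold far enough along the sequence. By Lemma
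\ref{upper}, $|K|Q$ is bounded on such subsets, so Lemmas \ref{rt} and \ref{Eint} apply.

\v\n{\em Step 1: $Q$ is locally bounded on $\mc B_\infty$.} Let $\tilde t$ be the multiple
of $t$ with $\tilde t/\vp^2=1$ at $0$. By Lemma \ref{rt}, $\nabla\tilde t$ is locally
bounded. The function $Q/|\nabla\tilde t|^2$ is a constant multiple of $E$, and it is
bounded at $\hat p_*$ by Lemma \ref{bdry}. By Lemma \ref{Eint} and a chain of disks, it is
locally bounded on $\mc B_\infty^+$. Hence so is $Q$, and Lemma \ref{bdry} extends the bound
across $Z$.

It follows that $KQ\to0$ locally uniformly. It also follows that each compact subset of
$\mc B_\infty$ is at bounded distance from $p_*$. On such a subset $\eps\,\md\ge\frac14$. So
$\mu\ge\frac14$ at its real points, and Lemma \ref{collar} gives $d(\cdot,Z)\ge c$ at its
points outside the collar, with $c$ universal. By \eqref{size}, $d(\cdot,Z)$ is bounded below
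on each compact subset of $\mc B_\infty^+$. By Proposition \ref{interior}, $|A|$ is locally
bounded on $\mc B_\infty^+$.

\v\n{\em Step 2: there is a universal $c$ such that $Q\delta^2\ge c$ outside the collar, on
every compact subset of $\mc B_\infty^+$.} At such a point $\zeta$, Proposition
\ref{interior} gives $|A|\le C$ on a ball $B_c(\zeta)\subset\mc B$. In normalized affine
coordinates on this ball, $G$ is uniformly elliptic and Lipschitz. By the local existence
theorem for isothermal coordinates, there is a conformal embedding of the unit disk into the
ball, sending $0$ to $\zeta$, whose derivative at $0$ has $G$-length at least $c$. Koebe's
one-quarter theorem gives $\delta(\zeta)\ge c/\sqrt{Q(\zeta)}$.

\v\n{\em Step 3: $\mc B_\infty$ is simply connected.} Here we use the convexity of $\Omega$.
Normalize $u$ and $\xi_2$, using a shear, so that
$$
x=0\ \text{ and }\ |\nabla x|=1\ \text{ at }0,\qquad
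\xi_2=0\ \text{ and }\ u^{12}=0\ \text{ at }\hat p_* .
$$
We claim that $x$ and $\xi_2$ are locally bounded on $\mc B_\infty$. For $x$ this follows
from $|\nabla x|=|\nabla t|/r$ and Lemma \ref{rt}, which also bounds $|\nabla x|$ from below
locally on $Z$. At $\hat p_*$ we have $|d\xi_2|_G^2=u^{22}=P\asymp1$. Since
$|d\log u^{22}|_G\le|A|$, Step 1 shows that $\xi_2$ is locally bounded on $\mc B_\infty^+$.

Near a real point of $\mc B_\infty$, Lemma \ref{bdry} provides a rectangle
$[0,T]\times[x',x'']$ of fixed size in the coordinates $(\tilde t,x)$. On it $P\le C$ and
$|u^*_{\tilde t\tilde t}|=Q/|\nabla\tilde t|^2\le C/\tilde t$. By \eqref{partial}, the function
$$
\Xi(\tilde t)=\int_{x'}^{x''}\xi_2\,dx=u^*(\tilde t,x'')-u^*(\tilde t,x')
$$
satisfies $|\Xi''|\le C/\tilde t$. It is bounded on $[T/2,T]$, and therefore on $[0,T]$. As
$\p_x\xi_2=P$ is bounded, so is $\xi_2$. This proves the claim.

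Now let $\Gamma$ be a Jordan curve in $\mc B_\infty$, and let $\zeta$ be a point inside it.
Then $\zeta\in\Sigma$, because $\Sigma$ is simply connected. Consider the segment
$\{t=t(\zeta)\}$ in the copy of $\Omega$ that contains $\zeta$. It leaves every compact set
in both directions, so it meets $\Gamma$ on both sides of $\zeta$. By the Cauchy--Schwarz
inequality, its length between two such points is
$$
\int\sqrt P\,dx\le\big(\operatorname{osc}_\Gamma x\cdot\operatorname{osc}_\Gamma\xi_2\big)^{\frac12}\le C(\Gamma).
$$
So the inside of $\Gamma$ is at bounded distance from $p_*$. Since $\md(p_*)\to\infty$, it
lies in $\mc B$. Then $\delta\ge\min_\Gamma\delta$ inside $\Gamma$, and so the inside of
$\Gamma$ lies in $\mc B_\infty$.

\v\n{\em Step 4: the contradiction.} Let $\omega$ be the Riemann map from $\mc B_\infty$ to
the unit disk with $\omega(0)=0$ and $\omega'(0)>0$. It takes $\mc B_\infty^+$ to the upper
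half-disk. By the Schwarz lemma,
$$
\frac{|\omega'|}{1-|\omega|^2}\le\frac1{2\delta_\infty}.
$$
So, in the metric $|d\omega|/(1-|\omega|^2)$, limit points of the collars lie within distance
$\kappa$ of the real diameter. Hence compact subsets of
$\mc S=\{|\omega|<1,\ \operatorname{Im}\omega\ge\frac12\}$ miss the collar. Write
$G=\tilde Q|d\omega|^2$. By Step 2, $\tilde Q\ge c(1-|\omega|)^{-2}$ on compact subsets of
$\mc S$.

A subsequence of $\tilde r=r/r(\hat p_*)$ converges to a positive harmonic function on the
upper half-disk. By the Hopf lemma, the limit is at least $c'(1-|\omega|)$ on $\mc S$, for
some $c'>0$. Together with \eqref{super}, this shows that
$F=\log\tilde Q+\frac14\log\tilde r$ satisfies
$$
\Delta_\omega F\le o(1),\qquad F\ge\frac74\log\frac1{1-|\omega|}-C'
$$
on each compact subset of $\mc S$, where $C'$ does not depend on the subset. Apply the
minimum principle on $\mc S\cap\{|\omega|\le1-\sigma\}$, for small $\sigma$. Seen from the
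point $\omega_0=\frac34\sqrt{-1}$, the circular part of the boundary has harmonic measure at
least $c$. Thus $\liminf F(\omega_0)\ge c\log(1/\sigma)-C'$ for every small $\sigma>0$. But
$F(\omega_0)$ is bounded above, by Step 1. \done

\section{The logarithmic estimate on surfaces}\label{s5}

We can now prove the main theorem.

\begin{theorem}\label{thmB}
Let $n=2$ and $m\ge0$. Let $u\in\mc G(\Omega)$ be $(m,N)$-admissible on $B_a(q)$, and put
$$
L=1+\log\frac{\sup_{B_a(q)}W}{W(q)} .
$$
Then at $q$
$$
\mc K_m\le C(N+a^{-2})L^2,\qquad\Psi\le C(N+a^{-2})L^3,
$$
and $|dK|_G^2\le CN^2(N+a^{-2})L^2$. The constant $C$ depends only on $m$.
\end{theorem}
\pf Decreasing $a$ does not increase $L$. So we may assume that $Na^2\le\eps_0$, and by
scaling that $a=1$. Put
$$
U=1+\sup_{B_1(q)}V-V .
$$
Then $U\ge1$ and $\df U=K$ on $B_1(q)$, and $U(q)=L$. Let $\eps_1<\frac14$ be a small
universal constant.

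\v\n{\bf Case 1:} $B_{\eps_1}(q)$ does not meet $Z$. Proposition \ref{interior} gives the
bounds for $\mc K_m$ and $dK$. In the chart of Lemma \ref{boot}, the Harnack inequality and
the interior gradient estimate for $U$ give $\Psi(q)\le CL^2$.

\v\n{\bf Case 2:} there is $p_0\in Z$ with $d(q,p_0)<\eps_1$. Apply \S\ref{disks} to
$B_{1/2}(p_0)$. We have $\md(q)\ge\frac14$. If $\eps_1$ is small, Proposition \ref{key} and
Lemma \ref{collar} show that $q$ lies in the collar. Write $q=p+\sqrt{-1}\vp_0$. By
\eqref{size} and Proposition \ref{key},
$$
\tfrac14\le\md(q)\le\md(p)+C\mu(p)\le C\mu(p).
$$
Normalize $\zeta$ so that $p=0$ and $\delta(0)=1$. Then
$$
0\le\vp_0<\kappa,\qquad Q(\hat p)\ge c,\qquad|K|Q\le1\ \text{ on }D_1(0).
$$

\n{\em Step 1: estimates for $U$.} By \eqref{lin}, $U$ solves
$\Delta U+\nabla\beta\cdot\nabla U=KQ$ in the unit ball of $\real^3$. By Lemma \ref{rt},
$\nabla\beta$ is bounded in $C^{1/2}$ on the ball of radius $\frac12$. On that ball write
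$U=U_1+U_2$, where $U_1$ solves the homogeneous equation with the boundary values of $U$.
Then $\|U_2\|_{C^1}\le C$. Also $U_1\ge1$ and $U_1(q)\le CL$. The Harnack and Schauder
estimates give
\begin{equation}\label{U}
\|U_1\|_{C^2(D_{1/4}(0))}\le CL .
\end{equation}
The function $x$ solves the homogeneous equation too. Normalize it by $x(0)=0$ and
$x_\theta(0)=1$. By Lemma \ref{rt} and the Schauder estimate,
$\|x\|_{C^2(D_{1/4}(0))}\le C$.

\v\n{\em Step 2: a lower bound for $Q$.} Since $x_1=2\log r+U+\mathrm{const}$, \eqref{Q} gives
$$
Q=\nabla t\cdot(2\nabla\log r+\nabla U).
$$
Let $t_0$ be the value of $t/\vp^2$ at $0$. Letting $\zeta\to0$, we find $Q(0)=4t_0$. At
$\hat p$ we have $|\nabla t|\le Ct_0$, $|\nabla\log r|\le C$ and $|\nabla U|\le CL$. Hence
$c\le Q(\hat p)\le CL\,Q(0)$. By Lemma \ref{bdry},
\begin{equation}\label{lower}
Q\ge c/L\qquad\text{on }D_{2\kappa}(0).
\end{equation}
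In particular $\Psi(q)=|\nabla U|^2/Q\le CL^3$.

\v\n{\em Step 3: the curvature.} Put $\rho=\kappa L^{-1/2}$. By \eqref{lower}, the disk
$D_\rho(q)$ contains the geodesic ball of radius $c/L$ about $q$. If $\vp_0\ge\rho$, this
ball does not meet $Z$, and Proposition \ref{interior} gives
\begin{equation}\label{final}
\mc K_m(q)\le CL^2,\qquad|dK|_G(q)\le CNL .
\end{equation}
Suppose that $\vp_0<\rho$, and let $\lambda=\p_\theta U_1(0)$. The even function
$U_1-\lambda x$ has a critical point at $0$. By Step 1 its second derivatives are at most
$CL$. So its oscillation on $D_{2\rho}(0)$ is at most $CL\rho^2\le C$. Since $U_2$ is
bounded, $V+\lambda x$ has bounded oscillation on $B_{c/L}(q)$. After a shear,
$V+\lambda x$ becomes $V$. Theorem \ref{thmA}, applied on $B_{c/L}(q)$, gives
\eqref{final} again. \done

\section{Examples}\label{s6}

We use Donaldson's form of the Joyce construction \cite[\S6.1]{D2}. Let $x_1,x_2$ solve
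$F_{HH}+F_{RR}+F_R/R=0$ on a simply connected domain in $\{R>0\}$. Define $\xi_1,\xi_2$ by
the closed forms
$$
d\xi_1=\tfrac R2(x_{2,H}\,dR-x_{2,R}\,dH),\qquad
d\xi_2=\tfrac R2(x_{1,R}\,dH-x_{1,H}\,dR).
$$
Suppose that $Q=\frac R2(x_{2,H}x_{1,R}-x_{2,R}x_{1,H})$ is positive. A direct calculation
shows that $x_i\,d\xi_i=du$ for a function $u$ which is locally strictly convex in $\xi$,
and that
$$
G=Q\,(dH^2+dR^2),\qquad w=R^2/4 .
$$
Since $\sqrt w$ is harmonic, $K\equiv0$ by \eqref{gauss}.

\subsection{Optimality of the exponents}

\begin{theorem}\label{thmC}
There is $c>0$ with the following property. For every $\Lambda\ge1$ there are a half-disk
$\Omega$, a function $u\in\mc G(\Omega)$ with $K\equiv0$, and a ball $B_a(q)$ with $q\in Z$,
such that
$$
L\le1+5\Lambda,\qquad a^2|Ric|(q)\ge c\Lambda^2,\qquad a^2\Psi(q)\ge c\Lambda^3 .
$$
Hence $L^2$ and $L^3$ in Theorem \ref{thmB} cannot be replaced by functions that are
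$o(L^2)$ and $o(L^3)$.
\end{theorem}
\pf For $H>0$ let
$$
X(H)=-H^{-1}-H^{-\frac12},\qquad Y(H)=-\tfrac32H^{-\frac23}-3H^{-\frac16},\qquad
\ell=H^2X'=1+\tfrac12H^{\frac12}.
$$
Note that $Y'=H^{1/3}X'$. Extend $X$ and $Y$ to solutions $x_2$ and $\chi$ by the formula
$$
F(H,R)=\frac1\pi\int_0^\pi F_0(H+\sqrt{-1}R\cos\vartheta)\,d\vartheta ,
$$
where $F_0$ is $X$ or $Y$. We work on the sector $0\le\sigma\le\sigma_0$, where $\sigma=R/H$
and $\sigma_0$ is a small constant. Put $x_1=\log(R^2/4)-\Lambda\chi$, so that
$V=\Lambda\chi$. All constants below are independent of $\Lambda$.

For both choices of $F_0$, Taylor's formula gives
$$
F_H=F_0'\,(1+O(\sigma^2)),\qquad F_R=-\tfrac R2\big(F_0''+O(\sigma^2F_0'/H)\big).
$$
Also $X'Y''-X''Y'=X'Y'/(3H)$. So for small $\sigma_0$ the function
$Q=x_{2,H}+\frac{\Lambda R}2(x_{2,R}\chi_H-x_{2,H}\chi_R)$ is positive, and
\begin{equation}\label{exG}
G\asymp\big(\ell+\Lambda H^{-\frac23}\ell^2\sigma^2\big)\big((d\log H)^2+d\sigma^2\big).
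\end{equation}
Normalize $t=0$ and $\xi_2=H$ on $R=0$. Integration in $R$ gives
\begin{equation}\label{exxi}
t\asymp\ell\sigma^2,\qquad\xi_2-H\asymp\Lambda H^{\frac13}t .
\end{equation}
The map $(H,R^2)\mapsto(t,\xi_2)$ is a local diffeomorphism up to $R=0$. The functions
$x_1-\log t$ and $x_2$ are smooth there, and $u_{22}=X'>0$ on $R=0$. So $u$ has the boundary
behavior required in \S\ref{s1}.

\v\n{\em The domain.} On the side $\sigma=\sigma_0$ we have $t\asymp\ell$ and
$\xi_2\le C\Lambda\ell^2$. So for a small constant $c_0$, the image of this side misses the
convex set
$$
\Omega'=\{t\ge0,\ \Lambda t^2<c_0\,\xi_2\}.
$$
By \eqref{exxi}, $\xi_2\to0$ as $H\to0$ and $\xi_2\to\infty$ as $H\to\infty$, uniformly in
$\sigma$. Hence $\xi^{-1}(\Omega')\to\Omega'$ is a proper local diffeomorphism, and so a
covering. It has one sheet over $\{t=0\}$, so it is a diffeomorphism. Thus
$u\in\mc G(\Omega')$.

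\v\n{\em The ball.} Let $q$ be the point $(H,R)=(1,0)$. By \eqref{exG}, the functions $\log H$
and $\Upsilon=\sqrt\Lambda\,H^{-1/3}\ell\sigma^2$ are uniformly Lipschitz for $G$. Both vanish
at $q$. Where $\Lambda t^2=c_0\xi_2$, \eqref{exxi} gives $t\ge cH^{1/3}$, and so
$\Upsilon\ge c\sqrt\Lambda$. Therefore $B_a(q)$ has compact closure in $\Omega'$ for
$a=c\sqrt\Lambda$.

As $T\to\infty$, the half-ellipses $\{t\ge0,\ \Lambda t^2<c_0\,\xi_2(1-\xi_2/T)\}$ exhaust
$\Omega'$. One of them contains the closed ball. After rescaling $\xi_2$ it is a half-disk
$\Omega$.

\v\n{\em The estimates.} We have $\chi<0$ on the sector and $\chi(q)=-\frac92$, so
$L\le1+5\Lambda$. At $q$ we have $Q=X'=Y'=\frac32$, so $\Psi(q)=\frac32\Lambda^2$. On the
divisor $dV/dx_2=\Lambda H^{1/3}$ and $u_{22}=X'$. For a unit vector $e$ tangent to the
divisor at $q$, \eqref{ric} gives
$$
Ric(e,e)=-\tfrac12u_{22}\,\frac{d^2V}{dx_2^2}=-\frac\Lambda6 .
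$$
Since $a^2=c\Lambda$, the theorem follows. \done

\begin{remark}
These examples occur on compact toric surfaces. Let $v$ be the Guillemin potential of a large
rectangle with one edge on $\{t=0\}$, and let $D\subset\Omega$ be a smaller closed half-disk
containing the ball. Take a cutoff function $\phi$, supported in $\Omega$ and equal to $1$
near $D$. Take a smooth convex function $h$ that vanishes on $D$ and has positive Hessian
outside $D$. For large $C$, the function $v+\phi(u-v)+Ch$ is a symplectic potential on the
rectangle, and it equals $u$ on $D$.

Products with a flat factor show that in no dimension can the weights be smaller than $L^2$
and $L^3$. Whether these weights suffice for $n\ge3$ is left open.
\end{remark}

\subsection{Failure at a vertex}\label{vertex}

Let $\varrho=\sqrt{H^2+R^2}$ and $0<\eps<1$, and take
$$
x_1=\log(\varrho-H)-(1+\eps)H,\qquad x_2=\log(\varrho+H)+H .
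$$
This defines one of Donaldson's generalized Taub--NUT metrics, which are smooth, complete and
scalar-flat on $\cplane^2$; see \cite{D2,AS}. Here
$$
Q=\frac1\varrho+1+\frac{\eps(\varrho-H)}{2\varrho}\ge1 .
$$
In the chart of the vertex, the determinant of the metric is a constant multiple of
$W=e^{-x_1-x_2}w=\frac14e^{\eps H}$. On the ball of radius $a=1/\eps$ about the origin we have
$|H|\le a$, so $W$ varies by a factor of at most $e^2$.

Along the divisor $\{R=0,\ H\ge0\}$ we have $H=\frac14d^2+o(d^2)$, where $d$ is the distance
from the origin. By \eqref{ric}, $Ric(e,e)=-\eps/2$ for a unit vector $e$ tangent to this
divisor at the origin. So $a^2|Ric|\ge1/(2\eps)$ there, and this is unbounded as $\eps\to0$.
Thus no estimate of the form \eqref{old} for the Ricci tensor, with any weight depending on
$\max W/W$, holds for all scalar-flat metrics near a vertex.

\begin{thebibliography}{99}

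\bibitem{A} M. Abreu, K\"ahler geometry of toric varieties and extremal metrics,
Internat. J. Math. 9 (1998), 641--651.

\bibitem{AS} M. Abreu, R. Sena-Dias, Scalar-flat K\"ahler metrics on non-compact symplectic
toric 4-manifolds, arXiv:0910.5466.

\bibitem{Ca} E. Calabi, Improper affine hyperspheres of convex type and a generalization of a
theorem by K. J\"orgens, Michigan Math. J. 5 (1958), 105--126.

\bibitem{CHLLS} B. Chen, Q. Han, A.-M. Li, Z. Lian, L. Sheng, Prescribed scalar curvatures for
homogeneous toric bundles, arXiv:1603.01975.

\bibitem{CLS1} B. Chen, A.-M. Li, L. Sheng, Affine techniques on extremal metrics on toric
surfaces, arXiv:1008.2606.

\bibitem{CLS2} B. Chen, A.-M. Li, L. Sheng, Extremal metrics on toric surfaces,
arXiv:1008.2607.

\bibitem{CC} X. Chen, J. Cheng, On the constant scalar curvature K\"ahler metrics (I), (II),
J. Amer. Math. Soc. 34 (2021), 909--936 and 937--1009.

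\bibitem{CY} S.-Y. Cheng, S.-T. Yau, Differential equations on Riemannian manifolds and their
geometric applications, Comm. Pure Appl. Math. 28 (1975), 333--354.

\bibitem{D1} S. K. Donaldson, Extremal metrics on toric surfaces, I, arXiv:math/0612120.

\bibitem{D2} S. K. Donaldson, Constant scalar curvature metrics on toric surfaces,
Geom. Funct. Anal. 19 (2009), 83--136.

\bibitem{GT} D. Gilbarg, N. S. Trudinger, Elliptic Partial Differential Equations of Second
Order, 2nd edition, Springer, 1983.

\bibitem{Gu} V. Guillemin, Kaehler structures on toric varieties, J. Differential Geom. 40
(1994), 285--309.

\bibitem{HS} H. Hueber, M. Sieveking, Uniform bounds for quotients of Green functions on
$C^{1,1}$-domains, Ann. Inst. Fourier 32 (1982), no. 1, 105--117.

\bibitem{LLS} A.-M. Li, Z. Lian, L. Sheng, Extremal metrics on toric manifolds and homogeneous
toric bundles, arXiv:2110.08491.

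\bibitem{U} Y. Ustinovskiy, On geometry of steady toric K\"ahler--Ricci solitons,
arXiv:2206.01196.

\bibitem{W1} B. Weber, Classification of polytope metrics and complete scalar-flat K\"ahler
4-manifolds with two symmetries, arXiv:1509.04585.

\bibitem{W2} B. Weber, A classification of scalar-flat toric K\"ahler instantons in
dimension 4, arXiv:2104.00892.

\end{thebibliography}

\end{document}
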